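\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\bz{\mathbf{z}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Poisson statistics for typical observations of ergodic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exponential law for hitting and return times of observations requires no mixing. If an ergodic system has lower recurrence rate larger than $N$, then for a prevalent observation with values in $\R^N$, in any regularity class from continuous to analytic, the visits to small balls around almost every value converge to a Poisson process. The same holds for delay coordinates, and there is a version along a single orbit. The threshold $N$ cannot be lowered. In particular, we obtain exponential laws for translations of tori, horocycle maps and random dynamical systems without hyperbolicity.
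\end{abstract}

\maketitle

\section{Introduction}

An instrument attached to a complicated system reports a few numbers at each time, far fewer than are needed to describe the state. Ott and Yorke \cite{OY} asked which properties of the system can be inferred from such an observation when it is typical, in the sense of prevalence \cite{HSY}. One of the easiest quantities to extract from a time series is the time one waits before the measurement comes close to a given value. An exponential distribution of this time is commonly regarded as a mark of chaos. We show that, for observations of low dimension, it appears whatever the dynamics, provided that the system is ergodic and does not return too quickly.

Quantitative recurrence for observations goes back to Boshernitzan \cite{Bo}. Rousseau and Saussol \cite{RS} adapted the recurrence rates of \cite{BS} to observations and identified them, for rapidly mixing systems, with the local dimensions of the image measure. Rousseau \cite{Ro} then proved the exponential law for hitting and return times of an observation. He assumed super-polynomial decay of correlations against bounded functions and a bound on the measure of thin annuli, and he applied the result to random dynamical systems. The corresponding extreme value theory was developed in \cite{CFVY}. The preimage of a small ball under an observation is a thin neighbourhood of a level set, and Poisson or compound Poisson laws for targets of this kind were obtained in \cite{HV,CHN,DFL}.

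In all these works the independence of successive visits comes from the dynamics. Without mixing the picture for small balls is different: circle rotations and integrable flows have limit laws which are not exponential \cite{CF,DMS}. Exponential laws beyond the chaotic setting are known for a specially constructed process of rank one \cite{GK} and for products and skew products with a hyperbolic component \cite{Au}.

Here the independence comes from the observation. Distant parts of a level set can be moved separately by a small perturbation, and we show that for almost every observation they are visited independently. The only quantitative hypothesis is that the recurrence rate of the system exceeds the number of measured quantities. For instance, for a typical real analytic function $h$ on $\T^2$, the quasi-periodic signal $h(x_1+k\sqrt2,x_2+k\sqrt3)$ has the same limiting hitting times and spacings as a sequence of independent random variables.

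Several ideas in the proof are borrowed. Sinai \cite{Si} and Major \cite{Ma} obtained Poisson laws for lattice points near a rough random curve. Estimating the variance of a correlation function with respect to a parameter is the method of Sarnak \cite{Sa} and VanderKam \cite{VK}, and the expectation that more parameters control more correlations is attributed to Sinai in \cite{Ze}. Polynomial perturbations and interpolation come from embedding theory \cite{SYC}, and energy estimates from projection theorems \cite{Kau,HK}. Two difficulties have to be overcome. First, the values of a smooth function at three or more nearby points are strongly dependent, so that we have no control of the high moments of the number of visits. We arrange the argument so that only clusters of two points occur. Second, we must apply the ergodic theorem to shrinking sets without knowing any rate of convergence. We do this by telescoping over the scales.

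The results are stated in Section~\ref{sec:results} and applied in Section~\ref{sec:examples}. In Section~\ref{sec:approx} we prove a Poisson approximation for finite configurations of points, which involves no dynamics. The theorems are deduced from it in Section~\ref{sec:proofs}.

\section{Poisson law for typical observations of dynamical systems}\label{sec:results}

Let $T$ be an ergodic measure preserving transformation of a probability space $(X,\mathcal A,\mu)$. Let $K\subset\R^D$ be compact and let $\pi:X\to K$ be measurable. The map $\pi$ records the variables on which a measurement may depend. In the main case $X=K$ and $\pi$ is the identity. For a random dynamical system, $\pi$ forgets the noise. No regularity of $T$ is assumed.

\begin{definition}
For a measurable map $F$ from $X$ to a Euclidean space, the hitting time of the ball $B(y,r)$ and the return time are
\[\tau_r^F(x,y)=\inf\{k\ge1:|F(T^kx)-y|<r\},\qquad \tau^F_r(x)=\tau_r^F(x,F(x)).\]
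The lower and upper recurrence rates are
\[\underline R^F(x)=\liminf_{r\to0}\frac{\log\tau^F_r(x)}{-\log r},\qquad \overline R^F(x)=\limsup_{r\to0}\frac{\log\tau^F_r(x)}{-\log r}.\]
We say that $F$ satisfies the exponential law at $y$ if the sets $U_r=F^{-1}B(y,r)$ have positive measure and, for every $t\ge0$,
\begin{equation}\label{eq:explaw}
\lim_{r\to0}\mu\Big(\tau^F_r(\cdot,y)>\frac t{\mu(U_r)}\Big)=\lim_{r\to0}\mu_{U_r}\Big(\tau^F_r(\cdot,y)>\frac t{\mu(U_r)}\Big)=e^{-t},
\end{equation}
where $\mu_{U}$ is the measure $\mu$ conditioned on $U$.
\end{definition}

Our notion of a typical observation does not refer to a regularity class.

\begin{definition}
A Borel set $\cG\subset C(K,\R^N)$ is probed by polynomials if there is $n$ such that, for every $f\in C(K,\R^N)$, we have $f+P\in\cG$ for Lebesgue almost every polynomial map $P:\R^D\to\R^N$ of degree at most $n$. A property holds for a typical $f$ if it holds on a countable intersection of such sets.
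\end{definition}

Let $\mathcal E$ be a Fr\'echet space which is continuously included in $C(K,\R^N)$ and contains the polynomials. One may take the Lipschitz maps, the $C^k$ or $C^\infty$ maps if $K$ is a manifold, or the restrictions of entire maps. A property which holds for a typical $f$ holds on a prevalent, hence dense, subset of $\mathcal E$, because a countable intersection of prevalent sets is prevalent \cite{HSY}. By Fubini's theorem it also holds almost surely for every uniformly convergent random series $f+\sum_n\zeta_nP_n$, where $(P_n)$ is a basis of the polynomial maps and the $\zeta_n$ are independent and have densities.

We consider two kinds of observations $F:X\to\R^N$:
\begin{enumerate}[(A)]
\item simultaneous measurements $F=f\circ\pi$, where $f\in C(K,\R^N)$;
\item delay coordinates $F=(h\circ\pi,\,h\circ\pi\circ T,\dots,h\circ\pi\circ T^{N-1})$, where $h\in C(K,\R)$.
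\end{enumerate}
A typical observation is one given by a typical $f$ or a typical $h$. The times and positions of the visits near $y\in\R^N$ are recorded by the point process
\[\cN_r(x,y)=\sum_{k\ge1}\delta_{\left(kr^N,\ (F(T^kx)-y)/r\right)}\qquad\text{on }[0,\infty)\times\R^N.\]
We write $\Pi(c)$ for the Poisson process on this space whose intensity is $c$ times Lebesgue measure. Our main result is the following.

\begin{theorem}\label{th:main}
Let $(X,\mathcal A,\mu,T)$ be ergodic and suppose that $\underline R^\pi(x)>N$ for $\mu$-almost every $x$. Then, for a typical observation $F:X\to\R^N$ of kind {\rm(A)} or {\rm(B)}, the measure $F_*\mu$ has a density $p$, and for Lebesgue almost every $y$ the process $\cN_r(x,y)$, with $x$ distributed according to $\mu$, converges in distribution to $\Pi(p(y))$ as $r\to0$.

In particular, $F$ satisfies the exponential law at $F(x_0)$ for $\mu$-almost every $x_0$.
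\end{theorem}

The observation is fixed in this statement, and only the initial condition is random. In practice one often has a single time series. The next theorem fixes the orbit too and lets the target vary. For sequences of digits, the analogous property is known as Poisson genericity \cite{ABM}.

\begin{theorem}\label{th:orbit}
Under the assumptions of Theorem~\ref{th:main}, the following holds for a typical observation $F$ and $\mu$-almost every $x$. If $y$ is a random point of $\R^N$ with an absolutely continuous law, then $\cN_r(x,y)$ converges in distribution, as $r\to0$, to the process which conditionally on $y$ is $\Pi(p(y))$.
\end{theorem}

For a scalar observation this determines the spacings between the measured values. The limit is the same as for independent samples with density $p$.

\begin{corollary}\label{cor:gaps}
Let $(X,\mathcal A,\mu,T)$ be ergodic with $\underline R^\pi>1$ almost everywhere. Let $a_1\le\dots\le a_n$ be the numbers $h(\pi Tx),\dots,h(\pi T^nx)$ in increasing order. For a typical $h\in C(K,\R)$, for $\mu$-almost every $x$ and every $t>0$,
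\[\lim_{n\to\infty}\frac1n\#\{i<n:\ n(a_{i+1}-a_i)>t\}=\int_\R p(y)e^{-tp(y)}\,dy.\]
\end{corollary}

The hypothesis on the recurrence rate is close to being necessary.

\begin{theorem}\label{th:converse}
Let $F=f\circ\pi$, where $f:K\to\R^N$ is Lipschitz and $F_*\mu$ is absolutely continuous. If $F$ satisfies the exponential law at $F(x_0)$ for $\mu$-almost every $x_0$, then
\[\lim_{\eps\to0}\limsup_{r\to0}\mu\left(\tau_r^\pi\le\eps r^{-N}\right)=0.\]
In particular $\overline R^\pi\ge N$ almost everywhere, and $\underline R^\pi\ge N$ if $\tau^\pi_r(x)$ does not depend on $x$.
\end{theorem}

Thus, when the lower and upper rates are almost everywhere equal to a constant $R$, a typical Lipschitz observation of kind (A) has a density and satisfies the exponential law if $N<R$, and no Lipschitz observation of this kind has both properties if $N>R$.

\begin{remark}
Theorem~\ref{th:main} needs neither the decay of correlations nor the hypothesis on annuli of \cite{Ro}, and it gives the whole process of visits. It does not contain the theorem of \cite{Ro}, which concerns a prescribed observation and allows any $N$. Without mixing some observations must be excluded: a function of one coordinate on a torus only sees a circle rotation. We give no criterion to decide whether a given observation is typical, and we do not settle the range $\underline R^\pi\le N\le\overline R^\pi$ in general.
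\end{remark}

\section{Hitting time statistics for some classes of systems}\label{sec:examples}

To apply the theorems one only needs ergodicity and a lower bound for the recurrence rate. We will use the following criterion. If
\begin{equation}\label{eq:crit}
\mu\left(x:|\pi T^kx-\pi x|<r\right)\le Cr^d\qquad\text{for all }k\ge1,\ r>0,
\end{equation}
then $\underline R^\pi\ge d$ almost everywhere. Indeed, for $\alpha<d$ the Borel--Cantelli lemma gives, for almost every $x$, a constant $c(x)>0$ with $|\pi T^kx-\pi x|\ge c(x)k^{-1/\alpha}$ for all $k$. Compact manifolds are considered as smoothly embedded in some $\R^D$.

\subsection{Translations of tori}
Let $Tx=x+\theta$ be an ergodic translation of $\T^d\subset\R^{2d}$. Let $\lambda(\theta)$ be the supremum of the $\lambda$ such that $\|k\theta\|<k^{-\lambda}$ for infinitely many $k$, where $\|\cdot\|$ is the distance to $0$ in $\T^d$. The return time does not depend on $x$, and $\underline R^\pi=1/\lambda(\theta)$. Hence Theorems~\ref{th:main} and~\ref{th:orbit} apply when $N<1/\lambda(\theta)$.

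For $N\le d$ a prevalent $C^1$ map $\T^d\to\R^N$ is a submersion almost everywhere, so its image measure has a density. By Theorem~\ref{th:converse}, if $1/\lambda(\theta)<N\le d$, it fails the exponential law on a set of targets of positive measure.

When $N=d$, the Poisson limit of Theorem~\ref{th:main} fails for every $\theta$ and every Lipschitz $F$. By Dirichlet's theorem there is $1\le k\le Cr^{-d}$ with $\|k\theta\|\le r$. Each point $(t,e)$ of $\cN_r$ is then accompanied by a point $(t+kr^d,e')$ with $|e-e'|\le C$. Along a subsequence $kr^d$ converges, whereas in a Poisson process two points almost surely do not occur at a prescribed time difference.

We have $\lambda(\theta)=1/d$ for almost every $\theta$ and, by Schmidt's theorem \cite{Sc}, whenever $1,\theta_1,\dots,\theta_d$ are algebraic and linearly independent over $\mathbb Q$. For these translations the conclusion of Theorem~\ref{th:main} holds for a typical smooth observation if and only if $N<d$.

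\subsection{Horocycle maps}
Let $G=PSL_2(\R)$, let $\Lambda$ be a cocompact torsion-free lattice and let $X=\Lambda\backslash G$. The map $Tx=xn_1$, where $n_k=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, is ergodic for the Haar measure and has zero entropy. We check \eqref{eq:crit} with $d=3$, for small $r$.

Let $\psi:G\to[0,1]$ be continuous, equal to $1$ on the $r$-neighbourhood of the identity and supported in the $2r$-neighbourhood. Unfolding as in the trace formula, the measure of the set of points moved by less than $r$ under $T^k$ is at most
\[\int_X\sum_{\sigma\in\Lambda}\psi(n_k^{-1}g^{-1}\sigma g)\,d\mu(g)=C\sum_{[\sigma]\ne1}\ell_0(\sigma)\,O(\sigma).\]
The last sum is over conjugacy classes, $\ell_0(\sigma)$ is the length of the associated primitive geodesic, and $O(\sigma)$ is the orbital integral of $\psi(n_k^{-1}\cdot)$. By Weyl's integration formula, $(\operatorname{tr}^2\sigma-4)^{1/2}O(\sigma)$ is a constant multiple of the density at $|\operatorname{tr}\sigma|$ of the image of $\psi(b)\,db$ under $b\mapsto|\operatorname{tr}(n_kb)|=|b_{11}+b_{22}+kb_{21}|$. This density is at most $Cr^2/k$ and vanishes beyond $2+Ckr$. The traces of nontrivial elements are bounded away from $2$, and the prime geodesic theorem \cite{Bu} gives $\sum_{|\operatorname{tr}\sigma|\le t}\ell_0(\sigma)\le Ct^2$. The sum is therefore at most $C(r^2/k)\,kr=Cr^3$.

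Thus typical observations of the horocycle map with values in $\R$ or $\R^2$ satisfy the exponential law.

\subsection{Rapidly mixing systems}
Let $X$ be a metric space and $\pi$ a Lipschitz map such that, almost everywhere, $\pi T^kx\ne\pi x$ for all $k\ge1$. If correlations between two Lipschitz functions decay super-polynomially, then $\underline R^\pi(x)$ equals the lower local dimension of $\pi_*\mu$ at $\pi x$, for almost every $x$ at which this dimension is positive \cite{RS}. Our theorems then apply as soon as this dimension exceeds $N$ almost everywhere. This includes invertible systems, for which the uniform decay against bounded functions assumed in \cite{Ro} is impossible.

\subsection{Random dynamical systems}
As in \cite{MR,Ro}, we apply the theorems to the skew product on $\Omega\times\T^d$, with $\pi(\omega,x)=x$.

Consider first $x_{k+1}=S(x_k)+\zeta_{k+1}$, where $S:\T^d\to\T^d$ is any measurable map and the $\zeta_k$ are independent with a common bounded density. Take any ergodic stationary measure. Conditioning on everything but $\zeta_k$ gives \eqref{eq:crit}, so the theorems apply for $N<d$.

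The noise need not be mixing. Let $\vartheta$ be an ergodic transformation of a standard probability space $\Omega$, let $\theta:\Omega\to\T^d$ be measurable, and consider $(\omega,x)\mapsto(\vartheta\omega,x+\theta(\omega)+a)$. If this map is not ergodic, then for some nontrivial character $\chi$ the number $\chi(-a)$ is an eigenvalue of the isometry $g\mapsto\chi(\theta)\,g\circ\vartheta$ of $L^2(\Omega)$. This happens only for a null set of $a$. Moreover \eqref{eq:crit} holds on average over $a$, since $ka$ is uniformly distributed. The theorems therefore apply for almost every $a$ and all $N<d$.

\section{Proof of a Poisson approximation for configurations}\label{sec:approx}

Let $Z$ be a compact metric space with continuous maps $w^i=(u^i,v^i):Z\to\R^D\times\R$, $1\le i\le N$. We call $u^1(z),\dots,u^N(z)$ the \emph{sites} of $z$, and we assume that their mutual distances are at least some $\rho_0\in(0,1]$. For a real polynomial $P$ on $\R^D$ put
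\[F_P(z)=\big(v^i(z)+P(u^i(z))\big)_{1\le i\le N}.\]
We also put
\[d_i(z',z)=\min_{l}|w^i(z')-w^l(z)|,\qquad d(z,z')=\min_id_i(z',z).\]
The function $d$ is symmetric and bounded. We will not need a triangle inequality.

Fix $\gamma\in(0,1]$ and $C_0>0$. A \emph{configuration at scale} $r\in(0,1)$ is a finite set $\Gamma\subset Z$ which, with $\nu=r^N\sum_{z\in\Gamma}\delta_z$, satisfies
\begin{align}
\nu\{z':d(z,z')\le t\}&\le C_0(t^{N+\gamma}+r^N)&&(z\in Z,\ t>0),\tag{I}\label{H1}\\
r^{2N}\sum_{\substack{z\ne z'\in\Gamma\\ d(z,z')\le t}}\ \prod_{i=1}^N\frac1{d_i(z',z)+r}&\le C_0t^\gamma&&(t\ge r).\tag{II}\label{H2}
\end{align}
A random configuration at scale $r$ is \emph{spread out} if
\begin{equation}
\E\,\nu\{z':d(z,z')\le t\}\le C_0t^{N+\gamma}\qquad(z\in Z,\ t\ge r).\tag{III}\label{H3}
\end{equation}

Fix $L\ge1$ and a Borel function $\varphi:Z\times\R^N\to[0,1]$ with $\varphi(z,e)=0$ for $|e|>L$. Let $\Theta(e)=\min(1,(L+1-|e|)_+)$. For the rest of the paper
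\[r_j=e^{-\sqrt j},\qquad s_j=r_j^{1/(2N+6)}.\]
Note that $r_{j+1}/r_j\to1$ and that $\sum_jr_j^c<\infty$ for every $c>0$. Given a configuration $\Gamma_j$ at scale $r_j$, with measure $\nu_j$, and a number $M\ge1$, define the following functions of $P$:
\begin{align*}
\Psi_j&=\prod_{z\in\Gamma_j}\big(1-\varphi(z,F_P(z)/r_j)\big),& W_j&=s_j^{-N}\int\varphi(z,F_P(z)/s_j)\,d\nu_j(z),\\
V_j&=s_j^{-N}\int\Theta(F_P(z)/s_j)\,d\nu_j(z),& G_j&=\min\big(1,(2-V_j/M)_+\big).
\end{align*}
Thus $\E\Psi_j$ is the generating functional of the points with $F_P(z)=O(r_j)$, and $W_j$ measures their density at the much coarser scale $s_j$. The factor $G_j$ is a cutoff: when it is not zero, $W_j\le V_j\le2M$.

\begin{proposition}\label{prop:approx}
For each $j$ let $\Gamma_j$ be a spread out random configuration at scale $r_j$. For every integer $Q\ge1$ and almost every polynomial $P$ of degree at most $2QN$,
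\[\limsup_{j\to\infty}\left|\E\left[G_j\left(\Psi_j-e^{-W_j}\right)\right]\right|\le\frac{2(2M)^Q}{Q!}.\]
\end{proposition}

Let $\cP$ be the space of these polynomials, with a Euclidean norm, and let $\cB\subset\cP$ be a ball centred at $0$. Constants $C$ depend on the data fixed so far, but not on the scales or the configurations. The letter $A\ge1$ denotes a sufficiently large exponent depending only on $Q$ and $N$.

Splitting the domain into $\{d\le a\}$ and dyadic shells, we deduce from \eqref{H1} that
\begin{equation}\label{eq:pot}
\int_{d(z,z')\le t}\frac{d\nu(z')}{(d(z,z')+a)^N}\le C\big(t^\gamma+(r/a)^N\big)\qquad(z\in Z,\ r\le a\le t).
\end{equation}
In particular the integral over all of $Z$ and the mass of $\nu$ are bounded. Under \eqref{H3} the same bound holds for $\E\nu$ without the term $(r/a)^N$. Hence the energy
\[I_{a,t}(\nu,\nu')=\iint_{d(z,z')\le t}\frac{d\nu(z)\,d\nu'(z')}{(d(z,z')+a)^N}\]
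satisfies
\begin{equation}\label{eq:energy}
I_{a,t}(\nu,\nu')\le C\big(t^\gamma+(r/a)^N\big),\qquad \E I_{a,t}(\nu,\nu')\le Ct^\gamma,
\end{equation}
where the second bound is for independent spread out configurations.

For $0<\rho\le\rho_0$, a tuple $\bz=(z_1,\dots,z_q)\in Z^q$ is \emph{$\rho$-separated} if its $qN$ sites are at mutual distances at least $\rho$. We write $d_i(z',\bz)=\min_ld_i(z',z_l)$ and $d(z',\bz)=\min_ld(z',z_l)$. In the union of two separated tuples no three sites are very close to each other. This is the reason for the following estimate.

\begin{lemma}\label{lem:volume}
Let $q\le Q$, let $\bz,\bz'$ be two $\rho$-separated $q$-tuples and let $0<a\le b\le1$. Let $H$ be the set of $P\in\cB$ such that $|F_P(z_l)|\le La$ and $|F_P(z'_l)|\le Lb$ for all $l$. Then
\begin{equation}\label{eq:volume}
|H|\le C\rho^{-A}(ab)^{qN}\prod_{l=1}^q\prod_{i=1}^N\frac1{d_i(z_l',\bz)+b}.
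\end{equation}
Moreover, if $H$ is not empty and a site of $z'_l$ is within distance $t\ge b$ of a site of $\bz$, then $d(z'_l,\bz)\le Ct$.
\end{lemma}

\begin{proof}
List the points $w^i(z_l)$, followed by the points $w^i(z_l')$, as $w_n=(u_n,v_n)$, $1\le n\le2qN$. Let $a_n=La$ for the first half of the list and $a_n=Lb$ for the second. Every $P\in H$ satisfies $|v_n+P(u_n)|\le a_n$ for all $n$. The elements of $\cB$ are uniformly Lipschitz on the set of sites, so if $H$ is not empty, as we may assume, then
\begin{equation}\label{eq:lip}
|w_n-w_{n'}|\le C(|u_n-u_{n'}|+b)\qquad\text{for all }n,n'.
\end{equation}
This proves the last assertion.

Let $H_n(R)$ be the set of polynomials of norm at most $R$ which satisfy the first $n$ constraints, and let $\Delta_n=\prod_{n'<n}|u_n-u_{n'}|$. If $\Delta_n>0$, the polynomial
\[P_n(u)=\prod_{n'<n}\Big\langle u-u_{n'},\frac{u_n-u_{n'}}{|u_n-u_{n'}|}\Big\rangle\]
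belongs to $\cP$, has norm at most a constant $C_1$, vanishes at $u_1,\dots,u_{n-1}$ and equals $\Delta_n$ at $u_n$. Consider a line $\{P+tP_n:t\in\R\}$ with $P\in H_n(R)$. It meets $H_n(R)$ for a set of $t$ of length at most $2a_n/\Delta_n$, and it lies in $H_{n-1}(R+C_1)$ for $|t|\le1$. By Fubini's theorem and the obvious inclusion,
\[|H_n(R)|\le\min(1,a_n/\Delta_n)\,|H_{n-1}(R+C_1)|,\]
where the minimum is $1$ if $\Delta_n=0$. Hence $|H|\le C\prod_n\min(1,a_n/\Delta_n)$.

In the first half of the list $\Delta_n\ge\rho^{qN}$, so the factor is at most $C\rho^{-qN}a$. Let now $w_n=w^i(z'_l)$, and let $t$ be the distance from $u_n$ to a nearest site of $\bz$. All the other sites of $\bz$ and $\bz'$ are at distance at least $\rho/2$ from $u_n$, so $\Delta_n\ge t(\rho/2)^{2qN}$. The factor is then at most $C\rho^{-2qN}b/(t+b)$. Finally $d_i(z'_l,\bz)+b\le C(t+b)$ by \eqref{eq:lip}.
\end{proof}

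For $1\le q\le Q$ and a configuration at scale $r\le a$, put
\[S_a^\rho(\nu,P)=\int_{\bz\ \rho\text{-separated}}\ \prod_{l=1}^q a^{-N}\varphi(z_l,F_P(z_l)/a)\,d\nu^{\otimes q}(\bz).\]
For $a=r$ this is the sum of $\prod_l\varphi(z_l,F_P(z_l)/r)$ over the $\rho$-separated $q$-tuples of $\Gamma$. By \eqref{eq:pot},
\begin{equation}\label{eq:pot2}
\int\frac{d\nu(z')}{(d(z',\bz)+a)^N}\le\sum_{l=1}^q\int\frac{d\nu(z')}{(d(z',z_l)+a)^N}\le C.
\end{equation}
Expanding the square and applying Lemma~\ref{lem:volume}, we therefore get
\begin{equation}\label{eq:second}
\int_\cB S_a^\rho(\nu,P)^2\,dP\le C\rho^{-A}.
\end{equation}
The next lemma shows that $S_a^\rho$ depends little on $a$.

\begin{lemma}\label{lem:cov}
Let $\nu,\nu'$ be the measures of two configurations at scale $r$, and let $r\le a\le b\le\eta\le\rho\le\rho_0$. For every Lipschitz function $G:\cP\to[0,1]$ supported in $\cB$,
\[\left|\int G(P)\,(S_a^\rho-S_b^\rho)(\nu,P)\,(S_a^\rho-S_b^\rho)(\nu',P)\,dP\right|\le C\Lip(G)\,b\,\eta^{-A}+C\rho^{-A}I_{a,C\eta}(\nu,\nu').\]
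\end{lemma}

\begin{proof}
For $\mathbf e=(e_1,\dots,e_q)\in\R^{qN}$ put
\[\Phi_\bz(\mathbf e)=\prod_la^{-N}\varphi(z_l,e_l/a)-\prod_lb^{-N}\varphi(z_l,e_l/b).\]
This function has integral zero, has $L^1$ norm at most $C$, and vanishes for $|\mathbf e|>Cb$. Write $F_P(\bz)=(F_P(z_l))_l$. We have to integrate
\[J(\bz,\bz')=\int G(P)\,\Phi_\bz(F_P(\bz))\,\Phi_{\bz'}(F_P(\bz'))\,dP\]
with respect to $\nu^{\otimes q}\otimes\nu'^{\otimes q}$ over pairs of $\rho$-separated tuples. We distinguish two cases.

\emph{The $2qN$ sites are at mutual distances at least $\eta$.} Let $\mathrm{ev}:\cP\to\R^{2qN}$ be the evaluation at these sites $u_n$. The interpolation polynomials
\[\prod_{n'\ne n}\frac{\langle u-u_{n'},u_n-u_{n'}\rangle}{|u_n-u_{n'}|^2}\]
define a right inverse $\iota$ of $\mathrm{ev}$ with $\|\iota\|\le C\eta^{-2qN}$. The image of $G\,dP$ under $\mathrm{ev}$ has density
\[\xi\mapsto\kappa\int_{\ker\mathrm{ev}}G(P'+\iota\xi)\,dP',\]
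where the Jacobian $\kappa$ is at most $\|\iota\|^{2qN}$. As $G$ is supported in $\cB$, this density has Lipschitz constant at most $C\Lip(G)\eta^{-A}$. The density $g(\mathbf e,\mathbf e')$ of the image of $G\,dP$ under $P\mapsto(F_P(\bz),F_P(\bz'))$ is a translate of it. Since $\Phi_\bz$ has integral zero,
\[|J(\bz,\bz')|=\left|\iint\big(g(\mathbf e,\mathbf e')-g(0,\mathbf e')\big)\Phi_\bz(\mathbf e)\Phi_{\bz'}(\mathbf e')\,d\mathbf e\,d\mathbf e'\right|\le C\Lip(G)\,b\,\eta^{-A}.\]
The masses of $\nu$ and $\nu'$ are bounded, so these pairs give the first term.

\emph{A site of $\bz'$ is within distance $\eta$ of a site of $\bz$.} We expand $\Phi_\bz\Phi_{\bz'}$ into four products and bound $G$ by $1_\cB$. Consider one of the products. Exchanging the roles of $(\bz,\nu)$ and $(\bz',\nu')$ if necessary, we may assume that the scale attached to $\bz$ is not larger than the one attached to $\bz'$. By Lemma~\ref{lem:volume}, its integral in $P$ is at most
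\[C\rho^{-A}\,1_{\{\min_ld(z'_l,\bz)\le C\eta\}}\prod_{l=1}^q\frac1{(d(z'_l,\bz)+a)^N}.\]
There are $q^2$ choices of a pair $(z_n,z_l')$ realizing the minimum. For each choice, we integrate first over the other components of $\bz'$ using \eqref{eq:pot2}, and then over the other components of $\bz$. What remains is at most $C\rho^{-A}I_{a,C\eta}(\nu,\nu')$, which is symmetric in $\nu$ and $\nu'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Call a sequence of functions of $P$ \emph{negligible} if its norms in $L^1(\frac12\cB)$ are $O(r_j^c)$ for some $c>0$. A negligible sequence tends to $0$ almost everywhere on $\frac12\cB$. Since $\cB$ is arbitrary, it is enough to work on this set. Let $\chi:\cP\to[0,1]$ be a Lipschitz function supported in $\cB$ and equal to $1$ on $\frac12\cB$. We omit the index $j$ and put
\[b=r^{1/2}=s^{N+3},\qquad\eta=s^{1/(2A)},\qquad\rho=\eta^{\gamma/(2A)},\qquad\rho'=\rho^{\gamma/(2A)}.\]
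These are positive powers of $r$, and $r\le b\le s\le\eta\le\rho\le\rho'\le\rho_0$ for large $j$.

\emph{Step 1: separated moments.} Let $1\le q\le Q$ and $\sigma\in\{\rho,\rho'\}$. We claim that
\begin{equation}\label{eq:step1}
\E[GS_r^\sigma]-\E[GW^q]\quad\text{is negligible.}
\end{equation}
Let $\nu'$ be an independent copy of $\nu$, and let $G'$ be its cutoff. As a function of $P$, the product $\chi GG'$ has Lipschitz constant at most $Cs^{-N-1}$. Write the square of an expectation as an expectation over $(\nu,\nu')$. Lemma~\ref{lem:cov} and the second bound in \eqref{eq:energy} give
\[\int\chi\,\big(\E[G(S_r^\sigma-S_b^\sigma)]\big)^2dP\le Cs^{-N-1}b\,\eta^{-A}+C\sigma^{-A}\eta^\gamma\le C(s^{3/2}+\eta^{\gamma/2}).\]
Next we apply Lemma~\ref{lem:cov} with $\nu'=\nu$ to the scales $b\le s$. By the first bound in \eqref{eq:energy}, every realization satisfies
\[\int\chi\,(S_b^\sigma-S_s^\sigma)^2\,dP\le Cs\,\eta^{-A}+C\sigma^{-A}(\eta^\gamma+r^{N/2})\le C(s^{1/2}+\eta^{\gamma/2}).\]
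Finally we compare $S_s^\sigma$ with $W^q$. They are equal if $q=1$. For $q\ge2$, a tuple which is not $\sigma$-separated contains a pair which is not, so
\[0\le G(W^q-S_s^\sigma)\le q^2(2M)^{q-2}\iint_{(z,z')\text{ not }\sigma\text{-separated}}s^{-2N}1_{\{|F_P(z)|,|F_P(z')|\le Ls\}}\,d\nu\,d\nu.\]
Single points are $\rho_0$-separated. By Lemma~\ref{lem:volume} applied to $z$ and $z'$, the integral of the right hand side over $\cB$ is at most $CI_{s,C\sigma}(\nu,\nu)\le C(\sigma^\gamma+(r/s)^N)$. These three estimates prove \eqref{eq:step1}.

\emph{Step 2: the visits are separated.} Let $\Sigma$ be the event that any two distinct points of $\Gamma$ with $|F_P|\le Lr$ form a $\rho$-separated pair. Lemma~\ref{lem:volume} for single points, together with \eqref{H2}, gives
\begin{equation}\label{eq:step2}
\int_\cB\P(\Sigma^c)\,dP\le C\rho^\gamma.
\end{equation}
By \eqref{eq:second} and the Cauchy--Schwarz inequality,
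\begin{equation}\label{eq:step2b}
\int_\cB\E[1_{\Sigma^c}S_r^{\rho'}]\,dP\le C(\rho')^{-A/2}\rho^{\gamma/2}=C\rho^{\gamma/4}.
\end{equation}
Let $Y_q$ be the sum of $\prod_l\varphi(z_l,F_P(z_l)/r)$ over all ordered $q$-tuples of distinct points of $\Gamma$, and let $Y_0=1$. On $\Sigma$ we have $Y_q=S_r^\rho\ge S_r^{\rho'}$, whence
\[GS_r^{\rho'}-1_{\Sigma^c}S_r^{\rho'}\le G1_\Sigma Y_q\le GS_r^\rho\qquad(1\le q\le Q).\]
By \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step2b}, for almost every $P\in\frac12\cB$ we have $\P(\Sigma^c)\to0$ and
\begin{equation}\label{eq:moments}
\E[G1_\Sigma Y_q]-\E[GW^q]\to0\qquad(0\le q\le Q).
\end{equation}

\emph{Step 3: conclusion.} The Bonferroni inequalities and Taylor's formula give
\[\Big|\Psi-\sum_{q<Q}\frac{(-1)^qY_q}{q!}\Big|\le\frac{Y_Q}{Q!},\qquad\Big|e^{-W}-\sum_{q<Q}\frac{(-W)^q}{q!}\Big|\le\frac{W^Q}{Q!}.\]
Multiply the first inequality by $G1_\Sigma$ and the second by $G$, and take expectations. The proposition follows from \eqref{eq:moments}, since $GW^Q\le(2M)^Q$ and $0\le\E[G1_{\Sigma^c}\Psi]\le\P(\Sigma^c)$.
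\end{proof}

\section{Proof of the Poisson law for typical observations}\label{sec:proofs}

Until the proof of Theorem~\ref{th:converse} we assume that $\underline R^\pi>N$ almost everywhere.

We treat the two kinds of observations together, by writing
\[F^h(x)=\big(h(u^1(x)),\dots,h(u^N(x))\big),\qquad h\in C(K,\R).\]
In case (B) we take $u^i(x)=\pi T^{i-1}x$. In case (A) we replace $K$ by $K\times\{1,\dots,N\}\subset\R^{D+1}$ and $D$ by $D+1$, and take $u^i(x)=(\pi x,i)$ and $h(\cdot,i)=f_i$. A polynomial in the new variables restricts to a polynomial map of no larger degree in the old ones. By Fubini's theorem, a property of a typical $h$ is therefore a property of a typical $f$.

We will use Fubini's theorem in the following form as well. Let $\Omega$ be a $\sigma$-finite measure space and let $\cG\subset C(K,\R)\times\Omega$ be measurable. Suppose that, for some $n$ and every $h$, we have $(h+P,\omega)\in\cG$ for almost every pair $(P,\omega)$ with $\deg P\le n$. Then, for a typical $h$, we have $(h,\omega)\in\cG$ for almost every $\omega$. Indeed, the set of such $h$ is Borel and is probed by polynomials. The properties to which we apply this are defined by countably many limits of jointly measurable functions, so they are measurable.

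For $m\ge1$ put $\alpha=N+1/m$ and
\[X_m'=\big\{x:|\pi T^kx-\pi x|\ge m^{-1}k^{-1/\alpha}\text{ for all }k\ge1\big\},\qquad X_m=\bigcap_{i=0}^{N-1}T^{-i}X'_m.\]
If $\underline R^\pi(x)>N$, there are $\alpha'>N$ and $t_0\in(0,1]$ with $\tau^\pi_t(x)\ge t^{-\alpha'}$ for $t\le t_0$. Then $|\pi T^kx-\pi x|\ge t_0k^{-1/\alpha'}$ for all $k$. Hence the sets $X_m$ increase to a set of full measure.

Let $U\subset\R^D$ be a closed ball of radius $t$. Two visits of an orbit to $X_m\cap\{u^i\in U\}$ are at least $(2mt)^{-\alpha}$ steps apart. Consequently, for all $x$, $i$ and $n$,
\begin{equation}\label{eq:count}
\#\{1\le k\le n:T^kx\in X_m,\ u^i(T^kx)\in U\}\le1+n(2mt)^\alpha.
\end{equation}
Integrating, dividing by $n$ and letting $n\to\infty$, we get
\begin{equation}\label{eq:frostman}
\mu(X_m\cap\{u^i\in U\})\le(2mt)^\alpha.
\end{equation}

Fix $m$, a function $h$ and a closed ball $B\subset\R^N$. Let $Z$ be the set of $z=(t,u,y)\in[0,m]\times K^N\times B$ such that $|u^i-u^l|\ge\rho_0:=1/(mN)$ for $i\ne l$, and let $w^i(z)=(u^i,h(u^i)-y_i)$. For $x\in X$ and $y\in B$ put
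\[\Gamma_r(x,y)=\big\{z_k=\big(kr^N,(u^i(T^kx))_i,y\big):\ 1\le k\le mr^{-N},\ T^kx\in X_m\big\}.\]
This is a subset of $Z$, and $F_P(z_k)=F^{h+P}(T^kx)-y$. By a \emph{box} we mean a product of intervals $(a,b]$ with rational endpoints $a<b$.

\begin{lemma}\label{lem:config}
With $\gamma=1/m$ and a constant $C_0$ independent of $r$, $x$ and $y$, the set $\Gamma_r(x,y)$ is a configuration at scale $r$. It is spread out, with a constant independent of $r$, in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $y$ is fixed and $x$ has law $\mu$;
\item $x$ is fixed and $y$ is uniformly distributed in a box contained in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(z,z')\le t$, a site of $z'$ is within distance $t$ of a site of $z$. So \eqref{H1} follows from \eqref{eq:count}, and \eqref{H3} in case (a) follows from \eqref{eq:frostman}. In case (b), the inequality $|w^i(z_k)-w^l(z)|\le t$ also confines $y_i$ to an interval of length $2t$. The expectation in \eqref{H3} is then at most $Ct(t^\alpha+r^N)\le Ct^\alpha$ for $r\le t\le1$. For $t>1$ we bound it by the total mass.

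To prove \eqref{H2}, say that $z_k$ and $z_{k'}$ overlap if we are in case (B) and $0<|k-k'|<N$. If two distinct points do not overlap, the definition of $X_m$ gives $d(z_k,z_{k'})\ge cr^{N/\alpha}$. For $t\ge cr^{N/\alpha}$ we have $r^N\le Ct^\alpha$. So by \eqref{H1} the points $z_{k'}\ne z_k$ which do not overlap $z_k$ and satisfy $d(z_k,z_{k'})\le t$ have mass at most $Ct^\alpha$, for every $t>0$. Summing $d^{-N}$ over dyadic shells, we see that these pairs contribute at most $Ct^\gamma$.

If $z_k$ and $z_{k'}$ overlap, one site of $z_{k'}$ is $\pi T^nx$ with $n\notin[k,k+N-1]$. By the definition of $X_m$ it is at distance at least $1/(2mN)$ from all the sites of $z_k$. The product in \eqref{H2} is then at most $Cr^{-(N-1)}$. There are at most $Cr^{-N}$ overlapping pairs, so they contribute at most $Cr\le Ct^\gamma$.
\end{proof}

Let $\mu_m$ be the restriction of $\mu$ to $X_m$, and let $c_N$ be the volume of the unit ball of $\R^N$. The next lemma is the usual energy argument for projections \cite{Kau,HK}.

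\begin{lemma}\label{lem:density}
For a typical $h$, the measures $F^h_*\mu_m$ and $F^h_*\mu$ have densities $p_m$ and $p$, and $p_m$ increases to $p$ almost everywhere.
\end{lemma}

\begin{proof}
Put $p^h_{m,s}(y)=(c_Ns^N)^{-1}\mu_m(|F^h-y|\le s)$ for $s\le1$. Take $Q=1$, and take $B$ so large that it contains the supports of all the $p^{h+P}_{m,s}$ with $P\in\cB$. By Lemma~\ref{lem:volume} for single points and by \eqref{eq:frostman}, for $y\in B$,
\[\int_\cB p^{h+P}_{m,s}(y)^2\,dP\le C\iint\frac{d\mu_m(x)\,d\mu_m(x')}{(\min_{i,l}|u^i(x')-u^l(x)|+s)^N}\le C.\]
We integrate in $y$ and apply Fatou's lemma. This shows that the Borel condition $\liminf_n\|p^h_{m,1/n}\|_{L^2}<\infty$ holds for a typical $h$. The measures $p^h_{m,s}\,dy$ converge weakly to $F^h_*\mu_m$, which therefore has a density in $L^2$. The rest follows by monotone convergence.
\end{proof}

We now prove an ergodic theorem for targets of size $s_j$. A target of size $s$ already agrees with slightly larger ones after a time $s^{-2N}$, and longer averages inherit this agreement. Only a target of fixed size is left for Birkhoff's theorem.

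\begin{lemma}\label{lem:lln}
For a typical $h$, the following holds for $\mu\otimes\mathrm{Leb}$-almost every $(x,y)$. For every $m$, every rational $t_0>0$ and every box $J\subset\R^N$,
\[\lim_{j\to\infty}\frac{r_j^N}{s_j^N}\,\#\big\{1\le k\le t_0r_j^{-N}:\ T^kx\in X_m,\ F^h(T^kx)\in y+s_jJ\big\}=t_0|J|\,p_m(y).\]
\end{lemma}

\begin{proof}
Fix $h$, $y$, $m$, $t_0$ and $J$, and take $Q=1$. Write $A_ng=\frac1n\sum_{k=1}^ng\circ T^k$ and
\[g_j=s_j^{-N}\,1_{X_m}\,1_{\{F^{h+P}\in y+s_jJ\}},\qquad n_j=\lceil s_{j+1}^{-2N}\rceil.\]
We apply Lemma~\ref{lem:cov} with both configurations equal to $\Gamma_r(x,y)$, where $r=n_j^{-1/N}\le s_{j+1}^2$. We take $q=1$, $\varphi(z,e)=1_{\{t\le1\}}1_J(e)$, $a=s_{j+1}$, $b=s_j$, $\eta=s_j^{1/(2A)}$, $\rho=\rho_0$ and a fixed weight equal to $1$ on $\frac12\cB$. With \eqref{eq:energy} this gives, for large $j$ and every $x$,
\[\int_{\frac12\cB}|A_{n_j}(g_{j+1}-g_j)(x)|^2\,dP\le C\big(s_j^{1/2}+s_j^{\gamma/(2A)}+s_j^N\big).\]
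The square roots of these bounds are summable. Hence, for almost every $P$, the functions
\[R_l=\sum_{j\ge l}|A_{n_j}(g_{j+1}-g_j)|\]
are $\mu$-integrable and $\int R_l\,d\mu\to0$ as $l\to\infty$. Fix such a $P$.

For any bounded $g$ we have $|A_ng-A_nA_{n'}g|\le2n'\sup|g|/n$. Applying this to $g=g_{i+1}-g_i$ and $n'=n_i$, and summing over $l\le i<j$, we obtain
\[|A_ng_j-A_ng_l|\le A_nR_l+\frac{4j\,s_j^{-3N}}n.\]
We also have $|\int g_j\,d\mu-\int g_l\,d\mu|\le\int R_l\,d\mu$. Take $n=\lfloor t_0r_j^{-N}\rfloor$. As $s_j\ge r_j^{1/8}$, the term $4js_j^{-3N}/n$ tends to $0$. Birkhoff's theorem for $g_l$ and $R_l$ then gives
\[\limsup_{j\to\infty}\Big|A_ng_j-\int g_j\,d\mu\Big|\le2\int R_l\,d\mu\qquad\mu\text{-almost everywhere}.\]
Since $l$ is arbitrary, $A_ng_j-\int g_j\,d\mu\to0$ almost everywhere.

By Fubini's theorem this convergence holds, with $P=0$, for a typical $h$ and almost every $(x,y)$. Finally $\int g_j\,d\mu=s_j^{-N}\int_{y+s_jJ}p_m$ tends to $|J|\,p_m(y)$ at every Lebesgue point of $p_m$.
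\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:orbit}]
For a compactly supported function $\varphi:[0,\infty)\times\R^N\to[0,1]$ put
\[\Psi_r(\varphi)=\prod_{k\ge1}\Big(1-\varphi\big(kr^N,(F^h(T^kx)-y)/r\big)\Big),\]
and let $\Psi_r^m(\varphi)$ be the same product restricted to the $k$ with $T^kx\in X_m$. Let $\cD$ be the countable family of those $\varphi$ which are finite rational combinations of indicators of boxes.

Let $\E$ be the expectation over $(x,y)$ in case (a) or (b) of Lemma~\ref{lem:config}. We will show that, for a typical $h$,
\begin{equation}\label{eq:goal}
\lim_{r\to0}\E\Psi_r(\varphi)=\E\exp\Big(-p(y)\int\varphi\Big)\qquad\text{for all Riemann integrable }\varphi.
\end{equation}
In case (a) this will hold for almost every $y$. In case (b) it will hold for almost every $x$ and every box.

Let $\varphi\in\cD$ be supported in $[0,L]\times\{|e|\le L\}$ and let $m\ge L$. We regard $\varphi$ as a function on $Z\times\R^N$ through the coordinate $t$, and apply Proposition~\ref{prop:approx} to $\Gamma_j=\Gamma_{r_j}(x,y)$. The quantities in that proposition depend on $h$ and $P$ only through $h+P$. So for a typical $h$ its conclusion holds with $P=0$, for almost every $y$ in case (a) and almost every $x$ in case (b). Intersecting over the countably many $\varphi$, $m$, $Q$, integers $M$ and boxes, and letting $Q\to\infty$, we obtain
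\begin{equation}\label{eq:cox}
\E\big[G_j\big(\Psi^m_{r_j}(\varphi)-e^{-W_j}\big)\big]\to0\qquad\text{for every }M.
\end{equation}
By Lemma~\ref{lem:lln}, after discarding another null set of $y$ or of $x$, we have almost surely $W_j\to p_m(y)\int\varphi$ and $\limsup_jV_j<\infty$. In particular
\[\limsup_j\E(1-G_j)\le\P\big(\limsup_jV_j\ge M\big)\to0\qquad\text{as }M\to\infty.\]
Together with \eqref{eq:cox} this gives $\E\Psi^m_{r_j}(\varphi)\to\E\exp(-p_m(y)\int\varphi)$.

We now remove the restriction to $X_m$. We have
\[0\le\Psi_r^m(\varphi)-\Psi_r(\varphi)\le\#\{1\le k\le Lr^{-N}:\ T^kx\notin X_m,\ |F^h(T^kx)-y|\le Lr\}.\]
In case (a), the expectation of the right hand side tends to $c_NL^{N+1}(p-p_m)(y)$ for almost every $y$. In case (b) it is at most $Cr^N\#\{k\le Lr^{-N}:T^kx\notin X_m\}$, with $C$ independent of $m$, and this tends to $CL\mu(X\setminus X_m)$ for almost every $x$. Letting $m\to\infty$, we obtain \eqref{eq:goal} for $\varphi\in\cD$ along the sequence $(r_j)$.

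Let now $\varphi$ be Riemann integrable and $\eps>0$. There are $\varphi^\pm\in\cD$ with $\int(\varphi^+-\varphi^-)<\eps$ and
\[\varphi^-(t,e)\le\varphi(\lambda^Nt,e/\lambda)\le\varphi^+(t,e)\]
for all $t>0$, all $e$ and all $\lambda$ close enough to $1$. As $r_{j+1}/r_j\to1$, it follows that $\Psi_{r_j}(\varphi^+)\le\Psi_r(\varphi)\le\Psi_{r_j}(\varphi^-)$ for $r_{j+1}\le r\le r_j$ and large $j$. This proves \eqref{eq:goal}.

For $\varphi=1-e^{-g}$, with $g\ge0$ continuous and compactly supported, \eqref{eq:goal} is the convergence of the Laplace functionals, which implies convergence in distribution \cite[Chapter 4]{Kal}. Case (a) gives the Poisson limit of Theorem~\ref{th:main}. In case (b), since $0\le\Psi_r\le1$ and the indicators of boxes span a dense subspace of $L^1(\R^N)$, the limit \eqref{eq:goal} extends to every absolutely continuous law of $y$. This proves Theorem~\ref{th:orbit}.

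It remains to prove \eqref{eq:explaw}. For $\mu$-almost every $x_0$, the point $y=F(x_0)$ satisfies \eqref{eq:goal} and is a Lebesgue point of $p$ with $p(y)>0$. Then $\mu(U_r)\sim c_Np(y)r^N$. Taking for $\varphi$ the indicator of $[0,t]\times B(0,1)$, we get
\[\mu\big(\tau_r^F(\cdot,y)>tr^{-N}\big)\to e^{-tc_Np(y)}\qquad(t\ge0),\]
which is the law for hitting times. In an ergodic system, along any sequence of sets whose positive measures tend to zero, the distribution functions of the normalized hitting times converge if and only if those of the normalized return times do, and the limits $H$ and $\tilde H$ satisfy $H(t)=\int_0^t(1-\tilde H)$ \cite{HLV}. Here $H(t)=1-e^{-t}$, so $\tilde H=H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
The set of $y$ such that $(y,y+t/n]$ contains one of the $a_i$ has Lebesgue measure
\[\ell_n(t)=\frac tn+\frac1n\sum_{i<n}\min\big(n(a_{i+1}-a_i),t\big).\]
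We apply \eqref{eq:goal} in case (b), with $N=1$, $r=1/n$, $\varphi=1_{(0,1]\times(0,t]}$ and an interval containing $h(K)$ in its interior. This gives $\ell_n(t)\to\int(1-e^{-tp(y)})\,dy$. The functions $\ell_n$ are concave and their limit is differentiable, so their right derivatives converge to its derivative. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Let $L>0$ be a Lipschitz constant of $f$, let $p$ be the density of $F_*\mu$, and put $s=2Lr$. Write $U(y)=F^{-1}B(y,s)$ and $\bar p_s(y)=\mu(U(y))/(c_Ns^N)$.

If $\tau^\pi_r(x)\le\eps r^{-N}$ and $y\in B(F(x),Lr)$, then $x\in U(y)$ and $\tau^F_s(x,y)\le\eps r^{-N}$. Integrating over these pairs $(x,y)$, we obtain
\[\mu\big(\tau_r^\pi\le\eps r^{-N}\big)\le2^N\int\bar p_s(y)\,\mu_{U(y)}\big(\tau_s^F(\cdot,y)\le\eps r^{-N}\big)\,dy.\]
As $r\to0$, the function $\bar p_s$ tends to $p$ in $L^1$ and almost everywhere. By the exponential law for return times, the right hand side tends to
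\[2^N\int p(y)\Big(1-e^{-\eps c_N(2L)^Np(y)}\Big)\,dy,\]
which tends to $0$ with $\eps$ by dominated convergence. This proves the first assertion.

If $\overline R^\pi<N$ on a set of positive measure, then $r^N\tau^\pi_r\to0$ on this set. If $\tau_r^\pi$ does not depend on $x$ and $\underline R^\pi<N$, then $r^N\tau_r^\pi\to0$ everywhere along a sequence of radii. Both contradict the first assertion.
\end{proof}

\end{document}
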